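\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Finite volume schemes of any order:\\ degree-independent stability and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vertex-centered finite volume method (FVM) of order $r$ with Gauss-point control volumes, on quadrilateral meshes and their analogues in any dimension. Under a fixed bound on the distortion of the elements and the oscillation of the coefficient, we prove an inf-sup condition that is uniform in both the mesh size $h$ and the order $r$, and we deduce optimal $hp$ error estimates. Such a bound cannot be dropped: for every $r$ there are arbitrarily fine, uniformly shape regular meshes of convex quadrilaterals on which the scheme for the Poisson equation is singular. Interpolating the flux at suitable points, however, makes the scheme symmetric and stable on every mesh. In the plane, this variant converges optimally in $H^1$, and in $L^2$ when $r\ge2$, on all shape regular meshes.
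\end{abstract}

\section{Introduction}

The \emph{finite volume method} (FVM) is widely used because it balances fluxes exactly on each control volume. Its linear version is close to the finite element method (FEM) and is well understood, see \cite{BR,Cai,XZ}. High-order schemes are not small perturbations of the FEM, and their stability is the main theoretical difficulty.

Zhang and Zou \cite{ZZ1} proved the inf-sup condition and optimal convergence for schemes of any order $r$ on shape regular, quasi-uniform rectangular meshes. Their coefficient is scalar, and $h$ must be small unless it is piecewise constant. They extended the theory to quadrilateral meshes in \cite{ZZ2}, and Lin, Yang and Zou \cite{LYZ} obtained optimal $L^2$ estimates. Both papers assume that the elements are $h^{1+\gamma}$-parallelograms. Prism meshes in three dimensions are treated in \cite{ZJZ}. Recently Chen et al.\ \cite{Chen} covered curved quadrilaterals whose mappings have $m$th derivatives of size $O(h^m)$. In these analyses the order is fixed and the elements become affine as $h\to0$. We know of a $p$-version analysis only in one dimension \cite{CZZ}. For bilinear schemes there are other sufficient conditions for coercivity, see e.g.\ \cite{FHW}. To our knowledge it has not been decided, for any order, whether shape regularity alone implies stability.

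This paper contains three results. First, for the scheme of \cite{ZZ1,ZZ2} with a tensor coefficient, on possibly curved meshes in any dimension, we prove an inf-sup condition with an explicit constant \emph{independent of $h$ and $r$} (Theorem~\ref{th:infsup}). We assume only that the oscillation of the pulled-back coefficient lies below an explicit threshold, also independent of $h$ and $r$. In the setting of \cite{ZZ1}, shape regularity and quasi-uniformity become unnecessary, and ``$h$ small'' is weakened to ``$h/r$ small''. Optimal $hp$ error estimates follow (Theorem~\ref{th:h1}).

Second, shape regularity alone does \emph{not} imply stability. For every $r\ge1$, the scheme for the Poisson equation is singular on some uniformly shape regular, quasi-uniform sequence of convex quadrilateral meshes with $h\to0$ (Theorem~\ref{th:counter}).

Third, the obstruction disappears if the flux is interpolated at the critical points of $\sqrt{1-x^2}L_r(x)$, where $L_r$ is the Legendre polynomial. This variant has the same unknowns and control volumes, and it equals the original scheme for piecewise constant coefficients on affine meshes. It is stable on every mesh, uniformly in $r$. In the plane we prove optimal error estimates for it with no parallelogram condition (Theorems~\ref{th:h1} and~\ref{th:l2}).

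Several of our tools are borrowed. The trial-to-test mapping and the freezing of the coefficient come from \cite{ZZ1,ZZ2}. The one-dimensional form of the mapping and the first identity in \eqref{ident} appear in \cite{Chen} and in the spectral volume literature \cite{CZ,LW}. Our duality argument follows \cite{LYZ}. Interpolation of the pulled-back flux is standard in spectral element methods \cite{WKGH}, and a symmetric lowest-order scheme was given in \cite{SYHN}. The new ingredients are the degree-independent bounds of Lemmas~\ref{lm:bound} and~\ref{lm:alias}, the choice of interpolation points, and the construction in Section~4.

Section~2 defines the two schemes. Section~3 proves their stability and convergence. Section~4 constructs the singular meshes, and Section~5 lists what remains open.

Throughout, $A\lesssim B$ means $A\le CB$. In Sections~3.1 and~3.2 the constant $C$ depends only on the dimension. Later dependencies are stated where they arise.

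\section{FVM Schemes of Any Order}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain and $f\in L^2(\Omega)$. We consider
\begin{equation}\label{pde}
-\nabla\cdot(\alpha\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\alpha(x)$ is a symmetric matrix with eigenvalues in $[\alpha_0,\alpha_1]$ and $\alpha_0>0$.

We begin with the primal partition $\cP$. Let $I=[-1,1]$. Each element is $\tau=F_\tau(I^d)$ for a $C^2$-diffeomorphism $F_\tau$. It has diameter $h_\tau$, and $h=\max h_\tau$. Two elements can meet only in a common face of some dimension, on which their parametrizations differ by an isometry of reference faces. We assume that $\alpha$ is continuous on each element up to its boundary. Write $\hat v=v\circ F_\tau$. Let $\bP_r$ and $\bQ_r$ denote the polynomials of total degree at most $r$ and of degree at most $r$ in each variable. The trial space is
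\[
U^r_\cP=\{v\in C(\bar\Omega):\ \hat v\in\bQ_r\ \ \forall\tau\in\cP,\ v|_{\partial\Omega}=0\}.
\]

We turn to the dual partition $\cP'$. Let $G_1<\dots<G_r$ be the zeros of $L_r$, let $A_1,\dots,A_r$ be the Gauss weights, and put $G_0=-1$, $G_{r+1}=1$. The planes $\xi_i=G_k$ cut $I^d$ into $(r+1)^d$ boxes, each containing one tensor-product Lobatto point. The images of these points are the \emph{nodes}. The control volume $\tau'_z$ of a node $z$ is the union of the mapped boxes containing $z$. The test space $V_{\cP'}$ is spanned by the characteristic functions of the $\tau'_z$ with $z\notin\partial\Omega$, so that $\dim V_{\cP'}=\dim U^r_\cP$.

Let $J_\tau=|\det DF_\tau|$. The Piola transform $\tilde\sigma=J_\tau DF_\tau^{-1}\hat\sigma$ of a vector field preserves fluxes. Hence, if $w\in V_{\cP'}$ has the value $w_z$ on $\tau'_z$,
\[
-\sum_zw_z\int_{\partial\tau'_z}\sigma\cdot{\bf n}\,ds=\sum_{\tau}b(\tilde\sigma,\hat w),\qquad
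b(\tilde\sigma,\hat w):=\sum_{i=1}^d\sum_{k=1}^r\int_{\xi_i=G_k}\tilde\sigma_i\,[\hat w],
\]
where $[\hat w]$ is the jump in the direction of increasing $\xi_i$. The transform of $\alpha\nabla v$ is $K_\tau\nabla\hat v$, with
\[
K_\tau=J_\tau\,DF_\tau^{-1}\,\hat\alpha\,DF_\tau^{-T}.
\]
The scheme of \cite{ZZ1,ZZ2} seeks $u_\cP\in U^r_\cP$ with
\begin{equation}\label{fv}
a_\cP(u_\cP,w)=(f,w)\quad\forall w\in V_{\cP'},\qquad a_\cP(v,w):=\sum_\tau b(K_\tau\nabla\hat v,\hat w).
\end{equation}

To define the second scheme, let
\[
\omega=(1-x^2)L_r'-xL_r=\sqrt{1-x^2}\,\bigl(\sqrt{1-x^2}\,L_r\bigr)'\in\bP_{r+1}.
\]
By Rolle's theorem, $\omega$ has exactly one zero $Z_k$ in each interval $(G_k,G_{k+1})$, $0\le k\le r$. Let $I_*$ denote interpolation at these points, in one variable or in tensor-product form. The \emph{interpolated scheme} seeks $u^*_\cP\in U^r_\cP$ with
\begin{equation}\label{fvs}
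a^*_\cP(u^*_\cP,w)=(f,w)\quad\forall w\in V_{\cP'},\qquad a^*_\cP(v,w):=\sum_\tau b\bigl(I_*(K_\tau\nabla\hat v),\hat w\bigr).
\end{equation}
Its flux through each dual face is single-valued, so it is conservative on the same control volumes. It coincides with \eqref{fv} when every $K_\tau$ is constant.

\section{Error Analysis}

For each $\tau$, choose a constant positive diagonal matrix $D_\tau=\diag(D_{\tau,i})$. Let $0<\lambda\le\Lambda$ be lower and upper bounds for the eigenvalues of all the matrices $M_\tau(\xi)$, where
\[
M_\tau=D_\tau^{-1/2}K_\tau D_\tau^{-1/2},\qquad\text{and put}\qquad |v|_D^2=\sum_\tau\|D_\tau^{1/2}\nabla\hat v\|^2.
\]
Here and below $\|\cdot\|$ is the $L^2$ norm on the reference interval or cube. Thus $\lambda|v|_D^2\le(\alpha\nabla v,\nabla v)\le\Lambda|v|_D^2$. Two cases are of particular interest.
\begin{itemize}
\item[(R)] \emph{Rectangular meshes}, with arbitrary side lengths $h_{\tau,i}$. We take $D_{\tau,i}=4J_\tau/h_{\tau,i}^2$. Then $M_\tau=\hat\alpha$, $\lambda=\alpha_0$, $\Lambda=\alpha_1$ and $|v|_D=|v|_1$.
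\item[(S)] \emph{Shape regular meshes}: $F_\tau\in\bQ_1^d$, $|DF_\tau|\le c_sh_\tau$ and $|DF_\tau^{-1}|\le c_s/h_\tau$. We take $D_{\tau,i}=h_\tau^{d-2}$. Then $|v|_D$ is equivalent to $|v|_1$. The equivalence constants, $\lambda$ and $\Lambda$ depend only on $d,c_s,\alpha_0,\alpha_1$. The \emph{distortion} of such a mesh is $\varrho=\max_\tau h_\tau^{-1}\|D^2F_\tau\|_\infty$. The $h^{1+\gamma}$-parallelogram condition says that $\varrho=O(h^\gamma)$.
\end{itemize}

\subsection{Continuity}

Let $\Delta=\pi/(r+\frac12)$. We use the following classical facts from \cite[\S3.41, \S6.21, \S6.3, \S7.3, \S15.3]{Sz}.
\begin{itemize}
\item[(G1)] The points $\theta_k=\arccos G_k$, $1\le k\le r$, lie in $[\Delta/2,\pi-\Delta/2]$ and cut $[0,\pi]$ into intervals of length at most $\Delta$ (Bruns, Sturm).
\item[(G2)] If a positive measure $\mu$ on $I$ agrees with $dx$ on $\bP_{2r-1}$, then $\sum_{l<k}A_l\le\mu([-1,G_k])\le\sum_{l\le k}A_l$ for $1\le k\le r$ (Chebyshev, Markov, Stieltjes).
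\item[(G3)] $\sin\theta\,L_r(\cos\theta)^2\le2/(\pi r)$ on $[0,\pi]$, and $A_k(1-G_k^2)L_r'(G_k)^2=2$.
\end{itemize}
Write $\|\varphi\|_G^2=\sum_kA_k\varphi(G_k)^2$.

\begin{lemma}\label{lm:sample}
For every absolutely continuous $\varphi$ on $I$,
\[
\|\varphi\|_G^2\le\|\varphi\|^2+\frac{14}{r}\,\|\varphi\|\,\|\sqrt{1-x^2}\,\varphi'\|.
\]
\end{lemma}
\begin{proof}
Let $S(x)=\sum_{G_k\le x}A_k-(1+x)$. Integration by parts gives
\begin{equation}\label{peano}
\|\varphi\|_G^2-\|\varphi\|^2=-2\int_IS\varphi\varphi'\,dx.
\end{equation}
It therefore suffices to show that $|S(\cos\theta)|\le(7/r)\sin\theta$. By (G2) with $\mu=dx$, on $(G_k,G_{k+1})$ we have $S(x)=y_k-x$ for some $y_k\in[G_k,G_{k+1}]$. For $1\le k\le r-1$, (G1) and Taylor's formula give $|S|\le\Delta\sin\theta+\Delta^2/2$. Since $\Delta/2\le\pi/3$, we also have $\Delta/2\le1.21\sin(\Delta/2)\le1.21\sin\theta$. Thus $|S|\le2.21\Delta\sin\theta\le(7/r)\sin\theta$. On the two end intervals, $|S|=1-|x|\le\tan(\Delta/2)\sin\theta\le\Delta\sin\theta$.
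\end{proof}

On $I^d$ define
\[
\|\varphi\|_{G,i}^2=\sum_kA_k\int_{\xi_i=G_k}|\varphi|^2,\qquad
\|\varphi\|_\sharp^2=\|\varphi\|^2+r^{-2}\sum_i\|(1-\xi_i^2)^{1/2}\partial_i\varphi\|^2.
\]
Lemma~\ref{lm:sample} gives $\|\varphi\|_{G,i}\lesssim\|\varphi\|_\sharp$ on $H^1(I^d)$. Expansion in Legendre polynomials gives
\begin{equation}\label{poly}
\|p\|_{G,i}\le\|p\|,\qquad\|p\|_\sharp^2\le(1+2d)\|p\|^2\qquad\forall p\in\bQ_r.
\end{equation}
We use degree-weighted versions of the semi-norms in \cite{XZ,ZZ1}:
\[
|v|_\cP^2=\sum_\tau\|D_\tau^{1/2}\nabla\hat v\|_\sharp^2,\qquad
|w|_{\cP'}^2=\sum_{\tau,i,k}\frac{D_{\tau,i}}{A_k}\int_{\xi_i=G_k}[\hat w]^2.
\]
By \eqref{poly}, $|v|_D\le|v|_\cP\lesssim|v|_D$ on $U^r_\cP$. For fixed $r$ in case (S), $|w|_{\cP'}$ is equivalent to the test norm of \cite{ZZ1}. Let $H^s_\cP$ be the space of functions that are $H^s$ on each element, with the broken norm $\|\cdot\|_{s,\cP}$.

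\begin{theorem}\label{th:cont}
For all $v\in H^2_\cP$ and $w\in V_{\cP'}$,
\[
|a_\cP(v,w)|\lesssim\Lambda\,|v|_\cP\,|w|_{\cP'}.
\]
If the solution $u$ of \eqref{pde} lies in $H^2_\cP$, then $a_\cP(u,w)=(f,w)$.
\end{theorem}
\begin{proof}
For any fields $\sigma^\tau$ on $I^d$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\Bigl|\sum_\tau b(\sigma^\tau,\hat w)\Bigr|\le\Bigl(\sum_{\tau,i}D_{\tau,i}^{-1}\|\sigma^\tau_i\|_{G,i}^2\Bigr)^{1/2}|w|_{\cP'}.
\end{equation}
Since $|D_\tau^{-1/2}K_\tau\nabla\hat v|\le\Lambda|D_\tau^{1/2}\nabla\hat v|$ pointwise, the first claim follows from Lemma~\ref{lm:sample}.

For the second, replace each one-dimensional jump in $\hat w$ by a centered linear ramp of width $\eps$. This defines $w_\eps\in H^1_0(\Omega)$, and $(\alpha\nabla u,\nabla w_\eps)=(f,w_\eps)$. We may let $\eps\to0$, because $K_\tau\nabla\hat u$ is continuous in each $\xi_i$ with values in $L^2(I^{d-1})$.
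\end{proof}

\subsection{Inf-sup condition}

We start in one variable. For $q\in\bP_r$ define the step function
\[
\Pi_1q=q(-1)+\sum_{l=1}^kA_lq'(G_l)\quad\text{on }(G_k,G_{k+1}),\qquad0\le k\le r.
\]
It equals $q(\pm1)$ on the end intervals. The mapping $\Pi_1$ is injective and commutes with the reflection $x\mapsto-x$. Let $E(\psi)=\int_I\psi-\sum_kA_k\psi(G_k)$. If $\Phi'=\varphi$, integration by parts gives
\begin{equation}\label{parts}
(\varphi,\Pi_1q)=(\varphi,q)+E(\Phi q').
\end{equation}
Let $T$ be the $L^2$ projection onto the span of $L_r$.

\begin{lemma}\label{lm:quad}
There are weights $B_k>0$ such that the rule $\sum_{k=0}^rB_k\psi(Z_k)$ is exact on $\bP_{2r-1}$, and the product $(p,q)_*=\sum_kB_kp(Z_k)q(Z_k)$ satisfies
\begin{equation}\label{ident}
(p,\Pi_1q)=(p,q)+\frac r{r+1}(Tp,Tq)=(p,q)_*\qquad\forall p,q\in\bP_r.
\end{equation}
In particular $\|p\|^2\le\|p\|_*^2\le2\|p\|^2$.
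\end{lemma}
\begin{proof}
On $\bP_{2r}$ the functional $E$ depends only on the coefficient of $x^{2r}$, and $E(L_r^2)=\|L_r\|^2$. Hence $E(pq)=(Tp,Tq)$, and $E(\Phi q')=\frac r{r+1}E(pq)$ when $\Phi'=p$. This proves the first identity. It also shows that $(p,\Pi_1q)=\ell(pq)$, where $\ell(\psi)=\int_I\psi+\frac r{r+1}E(\psi)$.

We claim that $\ell(\omega\rho)=0$ for all $\rho\in\bP_{r-1}$. The Legendre recurrences give
\[
(2r+1)\omega=r^2L_{r-1}-(r+1)^2L_{r+1},\qquad\omega(G_k)=rL_{r-1}(G_k).
\]
The claim is then immediate for $\rho\in\bP_{r-2}$. For $\rho=(2r+1)L_{r-1}/\|L_{r-1}\|^2$, we find $\int_I\omega\rho=r^2$ and $E(\omega\rho)=r^2-r(2r+1)=-r(r+1)$. So the claim holds in this case too.

Consequently, for $\psi\in\bP_{2r}$ we have $\ell(\psi)=\ell(I_*\psi)=\sum_kB_k\psi(Z_k)$, where $B_k=\ell(\phi_k)$ and $\phi_k$ is the Lagrange basis. Finally, $B_k=\ell(\phi_k^2)\ge\|\phi_k\|^2>0$.
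\end{proof}

\begin{lemma}\label{lm:bound}
For all $r\ge1$ and $q\in\bP_r$, we have $\|\Pi_1q\|^2\le17\|q\|_*^2$.
\end{lemma}
\begin{proof}
By \eqref{ident}, $\Pi_1q=q+\frac r{r+1}Tq+g$ with $g\perp\bP_r$, and $\|q+\frac r{r+1}Tq\|^2\le2\|q\|_*^2$. It remains to bound $g$. The function $\Phi(x)=\int_{-1}^xg$ is Lipschitz and vanishes at $\pm1$. With $\varphi=\Phi/\sqrt{1-x^2}$,
\begin{equation}\label{gg}
\|g\|^2=(g,\Pi_1q)=-\sum_kA_kq'(G_k)\Phi(G_k)\le\|\sqrt{1-x^2}\,q'\|_G\,\|\varphi\|_G.
\end{equation}
The first factor satisfies
\[
\|\sqrt{1-x^2}\,q'\|_G^2=\|\sqrt{1-x^2}\,q'\|^2+r^2\|Tq\|^2\le r(r+1)\|q\|_*^2.
\]
For the second, write $g=\sum_{n>r}g_nL_n$. Then $\Phi=-\sum_{n>r}g_n(1-x^2)L_n'/(n(n+1))$, so
\[
\|\varphi\|^2=\sum_{n>r}\frac{g_n^2\|L_n\|^2}{n(n+1)}\le\frac{\|g\|^2}{(r+1)^2}.
\]
An integration by parts gives
\[
\|\sqrt{1-x^2}\,\varphi'\|^2=\Bigl\|g+\frac{x\Phi}{1-x^2}\Bigr\|^2=\|g\|^2-\Bigl\|\frac\Phi{1-x^2}\Bigr\|^2\le\|g\|^2.
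\]
Lemma~\ref{lm:sample} now yields $\|\varphi\|_G^2\le15\|g\|^2/(r(r+1))$. By \eqref{gg}, $\|g\|^2\le15\|q\|_*^2$.
\end{proof}

The next lemma shows that \eqref{ident} holds approximately with a weight, provided the weight varies little over distances of order $1/r$.

\begin{lemma}\label{lm:alias}
Let $m\in C(I)$ have modulus of continuity $\vartheta_m$. For $0<\eps\le1$ and $p,q\in\bP_r$,
\[
|(mp,\Pi_1q)-(mp,q)_*|\lesssim\Bigl(\vartheta_m\bigl(\tfrac1{\eps r}\bigr)+\eps\|m\|_\infty\Bigr)\|p\|_*\|q\|_*.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:bound}, the left side is always $\lesssim\|m\|_\infty\|p\|_*\|q\|_*$. So we may assume $\eps\le1/(2\pi)$. Put $n=\lfloor\eps r\rfloor$. By Jackson's theorem, the best uniform approximation $a\in\bP_n$ of $m$ satisfies $\|m-a\|_\infty\lesssim\vartheta_m(1/(n+1))\le\vartheta_m(1/(\eps r))$. Also $\|a\|_\infty\le2\|m\|_\infty$. It therefore suffices to prove
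\begin{equation}\label{alias}
|(ap,\Pi_1q)-(ap,q)_*|\lesssim\frac nr\,\|a\|_\infty\|p\|_*\|q\|_*.
\end{equation}
For $n=0$ this is \eqref{ident}. For $n\ge1$, write $ap-I_*(ap)=\omega\rho$ with $\rho\in\bP_{n-1}$. By \eqref{ident}, the left side of \eqref{alias} equals $|(\omega\rho,\Pi_1q)|$. Now
\[
\omega\rho=\bigl((1-x^2)L_r\rho\bigr)'+\psi,\qquad\psi=L_r\,\bigl(x\rho-(1-x^2)\rho'\bigr).
\]
The first term has zero integral over every $(G_k,G_{k+1})$. Hence $|(\omega\rho,\Pi_1q)|\le\sqrt{17}\,\|\psi\|\,\|q\|_*$.

The function $R(\theta)=\sin\theta\,\rho(\cos\theta)$ is a sine polynomial of degree at most $n$, and $\psi(\cos\theta)=L_r(\cos\theta)R'(\theta)$. By (G3),
\[
\|\psi\|^2\le\frac2{\pi r}\int_0^\pi R'^2\le\frac{2n^2}{\pi r}\int_0^\pi R^2.
\]
On each interval in (G1), compare $R$ with its value at the left end point. Since $R(0)=0$, this gives
\[
\int_0^\pi R^2\le2\Delta\sum_kR(\theta_k)^2+\Delta^2\int_0^\pi R'^2.
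\]
As $n\Delta\le\frac12$, the last term is at most $\frac14\int_0^\pi R^2$. Finally, by (G3) and \eqref{poly},
\[
\Bigl(2\sum_kR(\theta_k)^2\Bigr)^{1/2}=\|\omega\rho\|_G\le\|ap\|_G+\|I_*(ap)\|_*\le2\|a\|_\infty\|p\|_*.
\]
Thus $\|\psi\|\lesssim(n/r)\|a\|_\infty\|p\|_*$, which proves \eqref{alias}.
\end{proof}

We return to $d$ variables and extend $(\cdot,\cdot)_*$ by tensor products. For $v\in U^r_\cP$, define $\Pi v$ on each element by applying $\Pi_1$ to $\hat v$ in every variable. If a node lies on a face, the value on its box depends only on the trace of $v$ on that face, and the construction commutes with the isometries of the face. Neighboring elements therefore give the same value, and boundary nodes receive zero. Thus $\Pi$ maps $U^r_\cP$ into $V_{\cP'}$. It is injective, hence bijective. For $d=2$ it is the mapping of \cite{ZZ1,ZZ2}.

Let $\Pi^{(i)}$ apply $\Pi_1$ in every variable except $\xi_i$. The jump of $\Pi\hat v$ across $\xi_i=G_k$ is $A_k\Pi^{(i)}\partial_i\hat v$, so
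\begin{equation}\label{bpi}
b(\sigma,\Pi\hat v)=\sum_{i,k}A_k\int_{\xi_i=G_k}\sigma_i\,\Pi^{(i)}\partial_i\hat v.
\end{equation}
If $\sigma\in\bQ_r^d$, then $\sigma_i\partial_i\hat v$ has degree at most $2r-1$ in $\xi_i$, so both quadrature rules are exact in that variable. Using \eqref{ident} in the other variables, we obtain
\begin{equation}\label{key}
b(\sigma,\Pi\hat v)=(\sigma,\nabla\hat v)_*\qquad\forall\sigma\in\bQ_r^d.
\end{equation}
In the same way, Lemma~\ref{lm:bound} in $d-1$ variables gives
\begin{equation}\label{pibound}
\|\Pi^{(i)}\partial_i\hat v\|_{G,i}\le\kappa\|\partial_i\hat v\|_*,\qquad|\Pi v|_{\cP'}\le\kappa|v|_*,\qquad\kappa:=17^{(d-1)/2},
\end{equation}
where $|v|_*^2=\sum_\tau\|D_\tau^{1/2}\nabla\hat v\|_*^2\ge|v|_D^2$.

We measure the variation of the pulled-back coefficient by
\[
\delta=\max_{\tau,i,j}\ \max_\xi|M_{\tau,ij}(\xi)-M_{\tau,ij}(0)|,\qquad
\vartheta(t)=\max_{\tau,i}\ \max_{|\xi-\xi'|\le t}|M_{\tau,ii}(\xi)-M_{\tau,ii}(\xi')|.
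\]

\begin{theorem}\label{th:infsup}
There is a constant $C_0$, depending only on $d$, such that the following holds for every $r\ge1$ and every partition $\cP$.

{\rm(a)} Assume one of the conditions
\begin{itemize}
\item[\rm(H1)] $\delta\le\lambda/(2d\kappa)$;
\item[\rm(H2)] every $M_\tau$ is diagonal, and $\vartheta\bigl(C_0\Lambda/(\lambda r)\bigr)\le\lambda/C_0$.
\end{itemize}
Then
\begin{equation}\label{infsup}
\inf_{v\in U^r_\cP}\ \sup_{w\in V_{\cP'}}\frac{a_\cP(v,w)}{|v|_D\,|w|_{\cP'}}\ge\frac\lambda{2\kappa}.
\end{equation}

{\rm(b)} Without either condition, the form $(v,y)\mapsto a^*_\cP(v,\Pi y)$ is symmetric and positive definite on $U^r_\cP$, and $a^*_\cP$ satisfies \eqref{infsup} with the constant $\lambda/\kappa$.
\end{theorem}
\begin{proof}
On each element put $p=D_\tau^{1/2}\nabla\hat v$. By \eqref{key},
\begin{equation}\label{sym}
a^*_\cP(v,\Pi y)=\sum_\tau(K_\tau\nabla\hat v,\nabla\hat y)_*.
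\end{equation}
The weights $B_k$ are positive, so $a^*_\cP(v,\Pi v)=\sum_\tau(M_\tau p,p)_*\ge\lambda|v|_*^2$. Together with \eqref{pibound}, this proves (b). Likewise, (a) follows once we show that $a_\cP(v,\Pi v)\ge\frac\lambda2|v|_*^2$.

Assume (H1), and split $M_\tau=M_\tau(0)+(M_\tau-M_\tau(0))$. By \eqref{key}, the constant part contributes $(M_\tau(0)p,p)_*\ge\lambda\|p\|_*^2$. By \eqref{bpi}, \eqref{poly} and \eqref{pibound}, the rest is bounded in absolute value by
\[
\delta\sum_{i,j}\|p_j\|_{G,i}\,\|\Pi^{(i)}p_i\|_{G,i}\le\delta\kappa\Bigl(\sum_i\|p_i\|_*\Bigr)^2\le d\kappa\delta\,\|p\|_*^2\le\frac\lambda2\|p\|_*^2.
\]

Assume (H2). By \eqref{bpi},
\[
a_\cP(v,\Pi v)=\sum_{\tau,i,k}A_k\int_{\xi_i=G_k}M_{\tau,ii}\,p_i\,\Pi^{(i)}p_i.
\]
Fix one of these integrals, and let $m$ and $q$ be the restrictions of $M_{\tau,ii}$ and $p_i$ to its plane. In one variable after another, replace the integral by the rule of Lemma~\ref{lm:quad} and $\Pi_1$ by the identity. With the other variables frozen, each step is an instance of Lemma~\ref{lm:alias}. By the Cauchy--Schwarz inequality and Lemma~\ref{lm:bound} in those variables, the $d-1$ steps change the value by at most $C(\vartheta(1/(\eps r))+\eps\Lambda)\|q\|_*^2$, with $C=C(d)\ge1$. The final value is $(mq,q)_*\ge\lambda\|q\|_*^2$. Summing over $\tau,i,k$ gives
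\[
a_\cP(v,\Pi v)\ge\bigl(\lambda-C\vartheta(1/(\eps r))-C\eps\Lambda\bigr)|v|_*^2.
\]
Take $C_0=4C$ and $\eps=\lambda/(C_0\Lambda)$.
\end{proof}

\begin{remark}
In case (R) there is no restriction on aspect ratios or grading. Condition (H1) holds for every piecewise constant tensor. For a fixed piecewise continuous scalar or diagonal $\alpha$, (H2) holds as soon as $h/r$ is small. In particular, it holds on any fixed mesh when $r$ is large.

In case (S), (H1) holds when $\varrho$ and the elementwise oscillation of $\alpha$ are below a number that depends only on $d,c_s,\alpha_0,\alpha_1$. The distortion need not tend to zero. For $d=2$, a threshold depending on $r$ is implicit in the perturbation argument of \cite{ZZ2}. Here one threshold serves all orders.
\end{remark}

\subsection{$H^1$ error estimate}

In this subsection, hidden constants may also depend on $s$, $c_s$, $\Omega$ and the stated bounds for $\alpha$. They do not depend on $h$ or $r$. We quote two approximation results on $I^d$.
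\begin{itemize}
\item[(A1)] For $\varphi\in H^s$, $s$ an integer, there is $p\in\bQ_r$ with $\|\varphi-p\|_l\lesssim r^{l-s}\|\varphi\|_s$ for all $l=0,\dots,s$, see \cite{BS,Me}.
\item[(A2)] For $s>(d+1)/2$, the Lobatto interpolant satisfies $\|\varphi-I_L\varphi\|_1\lesssim r^{1-s}\|\varphi\|_s$, see \cite{BM}.
\end{itemize}

We also need to sample at the points $Z_k$. Put $S_*(x)=\sum_{Z_k\le x}B_k-(1+x)$. Applying (G2) to $dx$ and to the rule of Lemma~\ref{lm:quad} gives $|S_*(G_k)|\le A_k\le G_{k+1}-G_{k-1}\le2\Delta$. Since $S_*(x)+x$ is nondecreasing and $S_*(\pm1)=0$, it follows that $|S_*|\le3\Delta$ on $I$. As in \eqref{peano}, $\|\varphi\|_*\lesssim\|\varphi\|+r^{-1}\|\varphi'\|$. Using this in both variables, we get
\begin{equation}\label{sample2}
\|\varphi\|_*\lesssim\|\varphi\|+r^{-1}\|\varphi\|_1+r^{-2}\|\varphi\|_2\qquad\forall\varphi\in H^2(I^2).
\end{equation}

\begin{theorem}\label{th:h1}
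Let $u\in H^s_\cP$ solve \eqref{pde}, where $s\ge2$ is an integer, and let $\mu=\min(r+1,s)$.

{\rm(a)} Under {\rm(H1)} or {\rm(H2)}, the scheme \eqref{fv} has a unique solution, and
\begin{equation}\label{cea}
|u-u_\cP|_\cP\le C(d)\,\frac\Lambda\lambda\,\inf_{v\in U^r_\cP}|u-v|_\cP.
\end{equation}
If moreover $\cP$ is shape regular and $s>(d+1)/2$, then
\begin{equation}\label{hp}
|u-u_\cP|_1\lesssim\frac{h^{\mu-1}}{r^{s-1}}\,\|u\|_{s,\cP}.
\end{equation}

{\rm(b)} Let $d=2$ and $s\ge3$, and let $\alpha$ be bounded in $W^{s-1,\infty}(\tau)$ uniformly in $\tau$. Then $u^*_\cP$ satisfies \eqref{hp} on every shape regular mesh, for all $h$ and $r$.
\end{theorem}
\begin{proof}
(a) Unique solvability follows from \eqref{infsup}. For $v\in U^r_\cP$ we have $a_\cP(u_\cP-v,w)=a_\cP(u-v,w)$. Theorems~\ref{th:cont} and~\ref{th:infsup} and \eqref{poly} give $|u_\cP-v|_\cP\le C(d)(\Lambda/\lambda)|u-v|_\cP$, and \eqref{cea} follows.

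With $p$ from (A1), we deduce from \eqref{poly} and (A2) that
\begin{equation}\label{approx}
\|\nabla(\varphi-I_L\varphi)\|_\sharp\lesssim\|\nabla(\varphi-p)\|_\sharp+\|\nabla(p-I_L\varphi)\|\lesssim r^{1-s}\|\varphi\|_s.
\end{equation}
All derivatives of $F_\tau$ are $O(h_\tau)$. By the chain rule and the Bramble--Hilbert lemma, there is $q\in\bP_{\mu-1}$ with
\begin{equation}\label{scale}
\|\hat u-\hat q\|_s\lesssim h_\tau^{\mu-d/2}\|u\|_{s,\tau}.
\end{equation}
Since $\hat q\in\bQ_r$ is reproduced by $I_L$, we may take $\varphi=\hat u-\hat q$ in \eqref{approx}. Thus the Lobatto interpolant $u_I\in U^r_\cP$ satisfies $|u-u_I|_\cP\lesssim h^{\mu-1}r^{1-s}\|u\|_{s,\cP}$. This proves \eqref{hp}.

(b) Let $\sigma=\alpha\nabla u$. By Theorem~\ref{th:cont},
\[
a^*_\cP(u_I-u^*_\cP,w)=\sum_\tau b(e^1_\tau+e^2_\tau,\hat w),\qquad
e^1_\tau=I_*\bigl(K_\tau\nabla(\hat u_I-\hat u)\bigr),\quad e^2_\tau=I_*\tilde\sigma-\tilde\sigma.
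\]
Since $s\ge3$, \eqref{sample2} shows that \eqref{approx} also holds for $\|\cdot\|_*$. Hence
\[
\|e^1_\tau\|_{G,i}\le\|K_\tau\nabla(\hat u_I-\hat u)\|_*\lesssim h_\tau^{\mu-1}r^{1-s}\|u\|_{s,\tau}.
\]
For $\varphi\in H^{s-1}(I^2)$ and its approximation $p$ from (A1),
\[
\|I_*\varphi-\varphi\|_{G,i}\lesssim\|\varphi-p\|_*+\|\varphi-p\|_\sharp\lesssim r^{1-s}\|\varphi\|_{s-1}.
\]
In two dimensions the entries of $J_\tau DF_\tau^{-1}$ are affine and of size $O(h_\tau)$. So $\tilde q\in\bQ_r^2$ for every $q\in\bP_{\mu-2}^2$. As in \eqref{scale}, we can choose $q$ with $\|\tilde\sigma-\tilde q\|_{s-1}\lesssim h_\tau^{\mu-1}\|\sigma\|_{s-1,\tau}$. Taking $\varphi=\tilde\sigma-\tilde q$ shows that $e^2_\tau$ obeys the same bound as $e^1_\tau$. Now \eqref{cs} and Theorem~\ref{th:infsup}(b) bound $|u_I-u^*_\cP|_1$, and the triangle inequality finishes the proof.
\end{proof}

\subsection{$L^2$ error estimates}

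Here $d=2$, and constants may also depend on $r$. We assume the usual elliptic regularity: the solution of \eqref{pde} with any right-hand side $g\in L^2(\Omega)$ has $H^2(\Omega)$ norm $\lesssim\|g\|_0$.

\begin{theorem}\label{th:l2}
Let $r\ge2$ and let $\cP$ be shape regular. Suppose that $\alpha$ is bounded in $W^{r+1,\infty}(\tau)$ uniformly in $\tau$, that $u\in H^{r+1}_\cP$ and that $f\in H^r_\cP$. Then
\[
\|u-u^*_\cP\|_0\lesssim h^{r+1}\bigl(\|u\|_{r+1,\cP}+\|f\|_{r,\cP}\bigr).
\]
Under {\rm(H1)} or {\rm(H2)} we also have
\[
\|u-u_\cP\|_0\lesssim(h+\varrho^r)\,h^r\bigl(\|u\|_{r+1,\cP}+\|f\|_{r,\cP}\bigr).
\]
\end{theorem}
\begin{proof}
Let $u_h$ be either discrete solution, and let $a_\tau$ be the contribution of $\tau$ to the corresponding form. Put $\mathcal E_\tau(v,y)=(\alpha\nabla v,\nabla y)_\tau-a_\tau(v,\Pi y)$. Let $z$ solve \eqref{pde} with right-hand side $e=u-u_h$, and let $z_h\in U^1_\cP$ be its nodal interpolant. Then
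\[
\|e\|_0^2=(\alpha\nabla e,\nabla(z-z_h))+(f,z_h-\Pi z_h)-\sum_\tau\mathcal E_\tau(u_h,z_h).
\]
By Theorem~\ref{th:h1}, the first term is $\lesssim h^{r+1}\|u\|_{r+1,\cP}\|z\|_2$. By \eqref{parts},
\begin{equation}\label{exact}
(\varphi,\Pi_1q)=(\varphi,q)\qquad\text{if }\deg\varphi+\deg q\le2r-1.
\end{equation}
Since $r+1\le2r-1$, the function $\hat z_h-\Pi\hat z_h$ is orthogonal to $\bQ_r$, and this space contains $J_\tau\hat q$ for all $q\in\bP_{r-1}$. So the second term is $\lesssim h^{r+1}\|f\|_{r,\cP}|z_h|_1$.

For the third term, write $u_h=p+v$ on $\tau$, where $p\in\bP_r$ is an averaged Taylor polynomial of $u$. Then $\|p\|_{r+1,\tau}\lesssim\|u\|_{r+1,\tau}$ and $\sum_\tau|v|_{1,\tau}^2\lesssim h^{2r}\|u\|^2_{r+1,\cP}$.

The quantity $\mathcal E_\tau(p,z_h)$ is a linear functional of the field $\sigma=\alpha\nabla p$. If $\sigma\in\bP_r^2$, then $\tilde\sigma_i$ has degree at most $r+1$ in $\xi_i$ and at most $r$ in the other variable. The corresponding degrees of $\partial_i\hat z_h$ are $0$ and $1$. The functional then vanishes, by \eqref{bpi} and \eqref{exact} for the first scheme and by \eqref{key} for the second. The Bramble--Hilbert lemma gives $|\mathcal E_\tau(p,z_h)|\lesssim h^{r+1}\|u\|_{r+1,\tau}|z_h|_{1,\tau}$.

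It remains to estimate $\mathcal E_\tau(v,z_h)$. The form $\mathcal E_\tau$ is linear in $\alpha$, and $|\mathcal E_\tau(v,y)|\lesssim\|\alpha\|_{\infty,\tau}|v|_{1,\tau}|y|_{1,\tau}$ for $\hat v,\hat y\in\bQ_r$. At a cost $\lesssim h|v|_{1,\tau}\|z\|_{2,\tau}$, we may therefore replace $\alpha$ by a constant and $z_h$ by some $y\in\bP_1$ with $|y|_{1,\tau}\lesssim\|z\|_{2,\tau}$. Now $K_\tau\nabla\hat y$ is affine. Hence $\nabla\hat v\cdot K_\tau\nabla\hat y\in\bQ_{r+1}$, and $\mathcal E_\tau(v,y)=0$ for the interpolated scheme.

For the scheme \eqref{fv}, note that $K_\tau$ is a smooth function of $h_\tau^{-1}DF_\tau$, which is affine in $\xi$ with slope $O(\varrho)$. Thus $K_\tau=\sum_{m<r}K_m+O(\varrho^r)$, where $K_m$ is a polynomial of degree $m$ and size $O(\varrho^m)$. Also, $\hat y$ is an affine function plus $c\,\xi_1\xi_2$, with $|c|\lesssim\varrho|y|_{1,\tau}$. By \eqref{bpi} and \eqref{exact}, the field $K_m\nabla\hat v\in\bQ_{r+m}^2$ produces no error against the affine part if $m\le r-1$, and none against $\xi_1\xi_2$ if $m\le r-2$. So $|\mathcal E_\tau(v,y)|\lesssim\varrho^r|v|_{1,\tau}|y|_{1,\tau}$. Summing over $\tau$ and using $\|z\|_2\lesssim\|e\|_0$ completes the proof.
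\end{proof}

In particular, for $r\ge2$ the original scheme has the optimal $L^2$ rate on $h^{1+1/r}$-parallelogram meshes.

\section{A Counterexample}

We now show that Theorem~\ref{th:infsup}(a) is false if its hypotheses are replaced by shape regularity, even for the Poisson equation and arbitrarily small $h$.

\begin{theorem}\label{th:counter}
Let $d=2$ and let $\alpha$ be the identity. For every $r\ge1$ there are a rectangle $\Omega$ and a uniformly shape regular, quasi-uniform sequence of partitions of $\Omega$ into rectangles and trapezoids, with $h\to0$, such that the system \eqref{fv} is singular on each of them.
\end{theorem}
\begin{proof}
We first find a one-dimensional determinant that changes sign. We then obtain it as a limit of the FVM determinant on nine elements, and finally tile with a singular nine-element mesh.

\smallskip
\emph{Step 1: a one-dimensional determinant.}
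Divide $[0,6]$ at the points $x_j=2j$ into intervals $I_1,I_2,I_3$, each identified with $I$ by translation. Let $Y$ be the space of discontinuous piecewise polynomials of degree at most $r$, with $(\cdot,\cdot)_*$ and $T$ defined piecewise. Extend $g\in Y$ by zero, and let $[g]\in\mathbb R^4$ have the entries $[g]_j=g(x_j-0)-g(x_j+0)$, $0\le j\le3$. Let $W=\{g\in Y:[g]=0\}$, and let $P$ be the $*$-orthogonal projection onto $W^\perp$. Let $\zeta$ be the continuous piecewise linear function with nodal values $0,1,-\beta,0$. On $W$ define
\[
\mathcal S(u,v)=(u',v'),\qquad\mathcal B(u,v)=\bigl(P(\zeta u'),(1-T)(\zeta v')\bigr)_*.
\]
We claim that, for small $\beta>0$, the function $\det(\mathcal S+\mu\mathcal B)$ takes both signs on $\mu>0$.

Put $\nu=(-1)^{r-1}$ and $N=r^2+r+1$. By \eqref{ident}, the $L_n$ are $*$-orthogonal, with $\|L_n\|_*^{-2}=n+\frac12$ for $n<r$ and $\|L_r\|_*^{-2}=(r+1)/2$. Note that
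\[
\sum_{n<r}(n+\tfrac12)=\frac{r^2}2,\qquad\sum_{n<r}(-1)^n(n+\tfrac12)=\frac{\nu r}2.
\]
The Gram matrix $H$ of the four jump functionals is therefore tridiagonal, with diagonal $(N/2,N,N,N/2)$ and off-diagonal entries $\nu/2$. Moreover $(Pg_1,g_2)_*=[g_1]^TH^{-1}[g_2]$. Hence
\[
\mathcal B(u,v)=[u']_1\psi_1(v)-\beta[u']_2\psi_2(v),\qquad(\psi_j(v))_{j=0}^3=H^{-1}[(1-T)(\zeta v')].
\]
For $l=1,2$, let $\phi_l\in W$ be given by
\[
\phi_l'=\sum_{n<r}(n+\tfrac12)L_n\ \text{ on }I_l,\qquad\phi_l'=-\sum_{n<r}(-1)^n(n+\tfrac12)L_n\ \text{ on }I_{l+1},
\]
and $\phi_l'=0$ on the remaining interval. Then $\mathcal S(u,\phi_l)=[u']_l$. With $\Psi=(\psi_i(\phi_l))_{i,l=1,2}$, it follows that
\[
\det(\mathcal S+\mu\mathcal B)=\det\mathcal S\cdot\det\bigl(\mathrm{Id}+\mu\diag(1,-\beta)\Psi\bigr).
\]
The last factor is a quadratic in $\mu$ with constant term $1$ and leading coefficient $-\beta\det\Psi$. Since $\Psi$ is continuous in $\beta$, it suffices to show that $\det\Psi>0$ at $\beta=0$.

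Let $\beta=0$. Let $t_j(v)$ be $r/(4r-2)$ times the coefficient of $L_{r-1}$ in $v'|_{I_j}$. Then $T(\zeta v')$ equals $t_1L_r$, $-t_2L_r$ and $0$ on the three intervals, so
\[
[(1-T)(\zeta v')]=\bigl(-\nu t_1,\ \ [v']_1-t_1+\nu t_2,\ \ t_2,\ \ 0\bigr)^T.
\]
Eliminating $\psi_0$ and $\psi_3$ gives
\[
H_0\begin{pmatrix}\psi_1\\ \psi_2\end{pmatrix}=\begin{pmatrix}[v']_1-(1-N^{-1})t_1+\nu t_2\\ t_2\end{pmatrix},
\]
where the Schur complement $H_0$ of $H$ is positive definite. The triple $([v']_1,t_1,t_2)$ equals $(r^2,r/4,-\nu r/4)$ for $v=\phi_1$ and $(-\nu r/2,0,r/4)$ for $v=\phi_2$. After subtracting $\nu$ times the second row from the first,
\[
\det H_0\,\det\Psi=\det\begin{pmatrix}r^2-(1-N^{-1})r/4&-\nu r/2\\-\nu r/4&r/4\end{pmatrix}=\frac{r^2}4\Bigl(r-\frac34+\frac1{4N}\Bigr)>0.
\]
This proves the claim. We fix such a $\beta$.

\smallskip
\emph{Step 2: a singular mesh with nine elements.}
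Divide $[0,6]\times[-3,3]$, with coordinates $(\xi,\eta)$, into nine squares of side $2$. For $t>0$ and small $\eps>0$, map it by
\[
F(\xi,\eta)=\bigl(\xi+\eps\,\zeta(\xi)\chi(\eta),\ y(\eta)\bigr),\qquad\chi(\eta)=\max(-1,\min(\eta,1)).
\]
Here $y$ is continuous and odd, with slope $t\eps^3$ for $|\eta|<1$ and slope $1/\eps$ for $1<|\eta|<3$. The image is a rectangle, divided into three trapezoids in the middle row and six rectangles in the outer rows. With $m=1+\eps\zeta'\chi$, direct computation gives
\[
\eps K=\begin{pmatrix}1/m&0\\0&\eps^2m\end{pmatrix}\ \text{(outer rows)},\qquad
\eps K=\frac1t\begin{pmatrix}(\zeta^2+t^2\eps^4)/m&-\zeta/\eps\\-\zeta/\eps&m/\eps^2\end{pmatrix}\ \text{(middle row)}.
\]

In the coordinates $(\xi,\eta)$, the discrete spaces and $\Pi$ do not depend on $\eps$ or $t$. The trial space is $W\otimes X$, where $X$ consists of the continuous piecewise polynomials of degree at most $r$ in $\eta$ that vanish at $\pm3$. Write $X=X_0\oplus X_1$, where $X_0$ consists of the functions that are constant on $[-1,1]$. Differentiation on $[-1,1]$ maps $X_1$ bijectively onto $\bP_{r-1}$. For $u_i,v_i\in W\otimes X_i$, consider the form
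\[
\mathcal A_{\eps,t}=\eps\,a_\cP\bigl(u_0+\eps u_1,\ \Pi(v_0+\eps v_1)\bigr).
\]
For $\eps>0$ it is singular exactly when \eqref{fv} is singular.

On the middle row put $g=\partial_\eta u_1-\zeta\partial_\xi u_0$, which is piecewise in $\bQ_r$. There, for fixed $t$,
\[
\eps K\nabla(u_0+\eps u_1)=\frac1t\begin{pmatrix}-\zeta g+O(\eps)\\ \eps^{-1}(g+O(\eps))\end{pmatrix},\qquad
\nabla(v_0+\eps v_1)=\begin{pmatrix}\partial_\xi v_0+O(\eps)\\ \eps\,\partial_\eta v_1\end{pmatrix}.
\]
We insert this in \eqref{bpi} and use \eqref{key}. For the first component, note that $\partial_\xi v_0$ does not depend on $\eta$, and that $\sum_kA_kp(G_k)q(G_k)=(p,(1-T)q)_*$ for $p,q\in\bP_r$. Hence, as $\eps\to0$, $\mathcal A_{\eps,t}$ converges to
\[
\mathcal A_{0,t}=(\partial_\xi u_0,\partial_\xi v_0)_{*,\rm outer}+t^{-1}\bigl(g,\ \partial_\eta v_1-(1-T)(\zeta\partial_\xi v_0)\bigr)_{*,\rm middle},
\]
where $T$ acts in $\xi$.

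The $(u_1,v_1)$ block of $\mathcal A_{0,t}$ is symmetric and positive definite. Eliminating $u_1$ makes $g$ $*$-orthogonal to $W\otimes\bP_{r-1}$, that is, $g=-P(\zeta\partial_\xi u_0)$. The Schur complement is thus
\[
(\partial_\xi u_0,\partial_\xi v_0)_{*,\rm outer}+2t^{-1}\mathcal B\bigl(u_0(\cdot,0),v_0(\cdot,0)\bigr).
\]
The $*$-product over the two outer intervals is an inner product on $X_0$. Choose an orthonormal basis whose members all vanish at $\eta=0$, except the first, which has a value $c\ne0$ there. In this basis the Schur complement is block diagonal, with blocks $\mathcal S+2c^2t^{-1}\mathcal B,\ \mathcal S,\dots,\mathcal S$.

By Step 1, there are $t_+,t_->0$ with $\det\mathcal A_{0,t_+}>0>\det\mathcal A_{0,t_-}$. Fix $\eps>0$ so small that $m>0$ and these signs persist. Since $\det\mathcal A_{\eps,t}$ is continuous in $t$, it vanishes at some $t$ between $t_+$ and $t_-$. This gives a fixed mesh of a rectangle $\Omega$, with nine nondegenerate convex elements, and a trial function $v\ne0$ whose net flux out of each interior control volume is zero.

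\smallskip
\emph{Step 3: refinement.}
Reflect this mesh repeatedly across its sides to form an $n\times n$ array, and extend $v$ by odd reflection. The extension is a trial function. At a node interior to one copy, its net flux is zero by Step 2. At an interior node on a line of reflection, the control volume is symmetric about that line and $v$ is odd, so the net flux is again zero. Scaling by $1/n$ gives a mesh of $\Omega$ on which \eqref{fv} is singular. Each of its elements is one of nine fixed shapes scaled by $1/n$, so the sequence is uniformly shape regular and quasi-uniform.
\end{proof}

On the same meshes, the interpolated scheme \eqref{fvs} is stable and converges at the optimal rate, by Theorems~\ref{th:infsup}(b) and~\ref{th:h1}(b).

\section{Conclusions and Future Works}

The Gauss-point FVM is stable uniformly in $h$ and $r$, in any dimension, below a fixed level of distortion and coefficient oscillation. For every order it can fail on meshes that are merely shape regular. Interpolating the flux at the zeros of $\omega$ removes this failure and keeps local conservation.

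Several questions remain. The threshold in (H1) is only sufficient, and the meshes of Section~4 have a shape constant that is finite but not quantified, so the largest admissible distortion is unknown. The interpolated scheme is stable in every dimension, but we have proved error estimates for it only when $d=2$, because the proof uses that $J_\tau DF_\tau^{-1}$ is affine. Finally, we have not tracked the dependence on $r$ in the $L^2$ estimates.

\end{document}
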